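\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathcal P}
\newcommand{\p}{\partial}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\stat}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\blacksquare$\par\medskip}

\title{Algebraic separation of variables for pairs of commuting
Hamiltonians, quadratic in momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marikhin and Sokolov solved the Hamilton--Jacobi equation for commuting
quadratic Hamiltonians with two degrees of freedom by means of three points on
an algebraic curve. We determine when two points suffice, that is, when an
algebraic canonical transformation separates the variables. The general pair of
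their Class~1 is separable. For Class~2 and the nondegenerate part of Class~3 we
find the complete list of separable pairs, and a general pair is not on it. In
particular, the two-centre problem of Veselov and Ye has no algebraic separation
of variables.
\end{abstract}

\section{Separable pairs of quadratic Hamiltonians}

Commuting quadratic Hamiltonians with terms linear in the momenta were studied
in \cite{Y,FF,MS05,MS}. We use the canonical form of \cite[Theorem 1]{MS}:
\begin{equation}\label{HK}
H=\frac{U_1-U_2}{x-y},\qquad K=\frac{yU_1-xU_2}{x-y},
\end{equation}
\begin{equation}\label{U}
\begin{aligned}
U_1&=S_1(x)p_1^2+\frac{\sqrt{S_1S_2}\,Z_x}{x-y}\,p_2+W_1(x,y),\\
U_2&=S_2(y)p_2^2-\frac{\sqrt{S_1S_2}\,Z_y}{x-y}\,p_1+W_2(x,y).
\end{aligned}
\end{equation}
All variables are complex, and $\varpi=dp_1\wedge dx+dp_2\wedge dy$. Let $X_e$
be the surface $H=e_1$, $K=e_2$, and let $t_1,t_2$ be the times of the two flows
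on it. We call $e$ \emph{generic} if $e_1,e_2$ are algebraically independent
over the field generated by the constants of the pair.

The pairs of \cite{MS} form three classes. Theorem~2 of that paper expresses
their action through three Abelian integrals, one more than the number of
degrees of freedom. A separation with two points is known for particular tops in
these classes: see \cite{Ts1} for the Steklov systems, \cite{MaS,FMS} for the
Clebsch system, and \cite{Sk} for extensions of the Clebsch and Manakov models.
Veselov and Ye \cite[\S6]{VY1} asked whether the ideas of \cite{MaS} apply to
their two-centre problem, which belongs to Class~2 (see the Appendix). We know
of no earlier result that decides the question for the general pair.

\medskip\noindent{\bf Definition.} A pair is \emph{algebraically separable} if
there are local branches $\lambda_1,\pi_1,\lambda_2,\pi_2$ of algebraic
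functions of $x,y,p_1,p_2$ such that
\begin{equation}\label{sep}
\varpi=d\pi_1\wedge d\lambda_1+d\pi_2\wedge d\lambda_2,\qquad
\pi_k=\varphi_k(\lambda_k,H,K),\quad k=1,2,
\end{equation}
with holomorphic $\varphi_k$.
\medskip

The transformation may be multivalued and may mix coordinates with momenta. The
two separation curves may differ. Some restriction such as algebraicity is
needed, since $(t_1,H,t_2,K)$ always separate the variables locally.

We describe Classes 2 and 3 by a vector $a(x)=(a_1,a_2)$ and a function $Z_0$:
\[
\begin{array}{c|c|c}
\text{type}&a(x)&Z_0\\ \hline
\rm I&(\sqrt{x-\mu_1},\sqrt{x-\mu_2}),\ \mu_1\ne\mu_2&
\sqrt{(x-\mu_1)(y-\mu_1)}+\sqrt{(x-\mu_2)(y-\mu_2)}\\
\rm II&(\sqrt x,1)&\sqrt{xy}+\frac12(x+y)\\
\rm III&(x,1)&x+y
\end{array}
\]
Put $b=a(y)$ and $[a,b]=a_1b_2-a_2b_1$. A commuting pair
(\ref{HK}), (\ref{U}) is \emph{of type} I, II or III if $Z$ is a nonzero
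multiple of $Z_0$ and
\begin{equation}\label{S}
S_1=-\frac{T(a)}{[a,a']^2},\qquad S_2=-\frac{T(b)}{[b,b']^2}
\end{equation}
for a binary sextic form $T\neq0$. These are the three cases of Class~2.
Class~3 arises from types I and II on changing the sign of one radical in $y$.
Its limiting members, in which the quadratic polynomial of
\cite[Theorem 4]{MS} is a square, are not treated here.

Put $s=a_1/a_2$ and $T(s)=T(s,1)$. The six roots of $T$ are counted on the
projective $s$-line. For a root $r$ of even multiplicity (other than $r=\infty$
in type III) put
\begin{equation}\label{rho}
\rho_r(e)=\Res_{s=r}\sqrt{\frac{e_1x-e_2-W_1(x,y)}{S_1(x)}}\;dx ,
\end{equation}
where $y$ has any fixed general value.

\stat{Theorem 1}{For a pair of type {\rm I, II} or {\rm III} the following
conditions are equivalent.
\begin{itemize}
\item[\rm(a)] The pair is algebraically separable.
\item[\rm(b)] For some generic $e$ there are algebraic local coordinates on
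$X_e$ in which $t_j=f_j(\lambda_1)+g_j(\lambda_2)$, $j=1,2$, with holomorphic
$f_j,g_j$.
\item[\rm(c)] For generic $e$ there is an algebraic local isomorphism from $X_e$
to a two-dimensional commutative algebraic group which makes both flows linear.
\item[\rm(d)] At least one of the following holds:
\begin{itemize}
\item[\rm1)] the type is {\rm III} and $\deg T(s)\le4$;
\item[\rm2)] the type is {\rm I} or {\rm II}, and $T$ and $W_1$ are invariant
under $(a_1,b_1)\to(-a_1,-b_1)$;
\item[\rm3)] the type is {\rm I} or {\rm II}, and either $T=c\,(s^2-r^2)^3$, or
one of $s=0,\infty$ is a root of multiplicity at least five;
\item[\rm4)] the functions $\rho_r(e)$ are linearly dependent over $\mathbb Z$.
\end{itemize}
\end{itemize}}

Thus the three-point solution of \cite{MS} can be improved to a true separation
in cases 1)--4) and in no other. The proof occupies \S\S2--5. Class~1 is
considered in \S6.

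\section{Three points on a sphere}

The variables $z_k$ below, the plane cubic and the collinearity of the three
points come from \cite{MS05,MS}. We need a form of this construction that is the
same for all three types.

Let $Q(v)=v\cdot v$ on $\C^3$, and let $\Omega$ be the area form of the sphere
$Q(n)=1$. The conic $Q=0$ in $\mathbb P^2$ is parametrized by
\[
N(a)=\Big(\frac{a_1^2-a_2^2}{2},\ i\,\frac{a_1^2+a_2^2}{2},\ a_1a_2\Big).
\]
Put $A=N(a)$, $B=N(b)$, $D=i[a,b]$, $\kappa_1=i[a,a']$, $\kappa_2=i[b,b']$. Then
\begin{equation}\label{AB}
2A\cdot B=D^2,\qquad A\times A'=\kappa_1A,\qquad B\times B'=\kappa_2B.
\end{equation}
In each type $1$ and $x$ are quadratic forms in $a$. Hence there are linear
forms $l_1,l_2$ on $\C^3$ with $l_1(A)=-x$, $l_2(A)=1$. Let the vector $O$ span
their common kernel. In type III, $O$ is the point $s=\infty$ of the conic. In
types I and II, $O=(0,0,1)$ is not on the conic. The functions $l_j(N(s,1))$
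span the same space as $1$ and $s^h$, where $h=1$ in type III and $h=2$
otherwise.

Let $C$ be a cubic form with $C(N(a))=T(a)$. It is unique up to adding $Q$ times
a linear form. Put $L_e=e_1l_1+e_2l_2$ and
\[
\Gamma_e=\{Q(n)=1,\ C(n)+L_e(n)=0\},\qquad
E_e=\{C+L_eQ=0\}\subset\mathbb P^2 .
\]
The cubic $E_e$ meets the conic at the roots of $T$. The curve $\Gamma_e$ is an
unramified double cover of the rest of $E_e$, with involution $\iota(n)=-n$.
Define differentials on $\Gamma_e$ by
\[
\Omega=d\tau\wedge d(C+L_e),\qquad \omega_j=l_j(n)\,d\tau .
\]
Under $\iota$ the forms $\Omega$ and $\omega_j$ are odd, and $d\tau$ is even.

\stat{Lemma 1}{For $e$ in a Zariski open set, $\Gamma_e$ is smooth and
irreducible. If $e$ and a path from $n'$ to $n$ on $\Gamma_e$ depend on
parameters, then
\begin{equation}\label{stokes}
\Omega(n)-\Omega(n')=\sum_{j=1}^2de_j\wedge d\int_{n'}^n\omega_j .
\end{equation}
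If $O$ is not a multiple root of $T$, then the general cubic $E_e$ is smooth.}

\pf The map $(C:l_1:l_2)$ from the sphere to $\mathbb P^2$ is dominant.
Otherwise $C/(l_1Q)$ would be constant on the lines through $O$, although it has
a pole along the conic. By Bertini's theorems the general $\Gamma_e$ is
irreducible, and smooth outside the base points. The base points are multiples
of $O$, and $dl_1,dl_2$ span the cotangent plane of the sphere there. So the
general $\Gamma_e$ is smooth at them too.

The base points of the cubics $E_e$ are the roots of $T$ and possibly $O$. At
each of them $d(L_eQ)$ varies with $e$, unless the point is $O$ and lies on the
conic. In that case $E_e$ is smooth at $O$ if the root is simple. This gives the
last assertion.

In local coordinates with $\Omega=dY\wedge d\xi$ write $\Gamma_e$ as
$Y=Y(\xi,e)$. Then
\begin{equation}\label{om}
\omega_j=\frac{\p Y}{\p e_j}\,d\xi .
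\end{equation}
For a path inside one chart, (\ref{stokes}) is the identity
$dd\int_{\xi'}^\xi Y\,d\xi=0$. A general path is a sum of such paths. \epf

Put $u(n)=\int_{-n}^nn\,d\tau\in\C^3$. Formula (\ref{stokes}) gives
\begin{equation}\label{Omu}
2\,\Omega(n)=\sum_{j=1}^2 de_j\wedge d\,l_j(u(n)).
\end{equation}

\stat{Proposition 1}{Given a pair of type {\rm I, II} or {\rm III}, rescale the
momenta by a constant so that $Z=2iZ_0$. Then $C$ can be chosen so that
\begin{equation}\label{W}
W_1=\frac{B\cdot\nabla C(A)}{D^2},\qquad W_2=\frac{A\cdot\nabla C(B)}{D^2}.
\end{equation}
There are algebraic maps $n_1,n_2,n_3$ from the phase space to the sphere such
that
\begin{equation}\label{three}
\varpi=\Omega(n_1)+\Omega(n_2)+\Omega(n_3),
\end{equation}
and on $X_e$ the points $\pm n_k$ form the intersection of $\Gamma_e$ with the
plane $\langle A,B\rangle$.}

\pf First take any $C$ with $C(N(a))=T(a)$, and define $H,K$ by
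(\ref{HK}), (\ref{U}), (\ref{S}), (\ref{W}) and $Z=2iZ_0$. In all three types
\[
\p_xZ_0=-\frac{(x-y)[a,a']}{[a,b]},\qquad
\p_yZ_0=-\frac{(x-y)[b,b']}{[a,b]}.
\]
For type I this follows from $(a_1b_2+a_2b_1)[a,b]=(\mu_1-\mu_2)(x-y)$. Put
$R=i\kappa_1\kappa_2\sqrt{S_1S_2}$, so that $R^2=-T(a)T(b)$. Then
\[
U_1=\frac{T(a)}{\kappa_1^2}p_1^2-\frac{2R}{D\kappa_2}p_2+W_1,\qquad
U_2=\frac{T(b)}{\kappa_2^2}p_2^2+\frac{2R}{D\kappa_1}p_1+W_2 .
\]
Define $z_1,z_2,z_3$ by
\[
\sum z_k=\frac{Dp_1}{\kappa_1},\qquad \sum z_k^{-1}=\frac{Dp_2}{\kappa_2},
\qquad z_1z_2z_3=\frac R{T(a)}.
\]
It follows that
\begin{equation}\label{vieta}
T(a)\sum z_k^2=D^2(U_1-W_1),\quad T(b)\sum z_k^{-2}=D^2(U_2-W_2),\quad
\prod z_k^2=-\frac{T(b)}{T(a)}.
\end{equation}
The unit vectors of $\langle A,B\rangle$ are $n(z)=(zA+z^{-1}B)/D$, and
\[
D^3(C+L_e)(n(z))=T(a)z^3+D^2\big(W_1+L_e(A)\big)z
+D^2\big(W_2+L_e(B)\big)z^{-1}+T(b)z^{-3}.
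\]
The surface $X_e$ is given by $U_1=-L_e(A)$, $U_2=-L_e(B)$. By (\ref{vieta}),
the zeros of the last expression on $X_e$ are $\pm z_k$. We put $n_k=n(z_k)$.

Let $\gamma=2i\,A\times B/D^2$ be the unit normal of the plane. From (\ref{AB}),
\[
\gamma\times d\gamma=-\frac2{D^2}(\kappa_1B\,dx+\kappa_2A\,dy),\qquad
p_1dx+p_2dy=-\sum_k n_k\cdot(\gamma\times d\gamma).
\]
For an orthonormal frame $n,\gamma,\tilde\gamma=n\times\gamma$ we have
$n\cdot(\gamma\times d\gamma)=\tilde\gamma\cdot d\gamma$. The differential of
this form is $(\tilde\gamma\cdot dn)\wedge(\gamma\cdot dn)=-\Omega(n)$, which
proves (\ref{three}). Together with (\ref{Omu}) it gives
\begin{equation}\label{times}
\varpi=dH\wedge dt_1+dK\wedge dt_2,\qquad t_j=\tfrac12\,l_j(\Phi),\qquad
\Phi=u(n_1)+u(n_2)+u(n_3).
\end{equation}
In particular $\{H,K\}=0$.

It remains to compare this pair with the given one, which has the same
$S_1,S_2,Z$. By \cite[Theorem 1]{MS}, the terms $W_1,W_2$ of two such commuting
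pairs differ by functions $f_1(x),f_2(y)$ for which $(f_1-f_2)/(x-y)$ is a
function of $Z$. Complete $l_1,l_2$ to a basis by $l_3$. Adding $l_3Q$ to $C$
adds $l_3(A),l_3(B)$ to $W_1,W_2$. So $M=l_3(A-B)/(x-y)$ is a nonconstant
function of $Z$, and $f_1-f_2=(x-y)F(M)$ for some $F$. Applying $\p_x\p_y$ we
get $(x-y)F''(M)M_xM_y=0$, so $F$ is affine. Hence $f_1=l(A)$, $f_2=l(B)$ for a
linear form $l$, and $C+lQ$ is the required cubic. \epf

\section{Criterion of separability}

The closure of $\Gamma_e$ in $\mathbb P^3$ is $\{Q=w^2,\ C+L_ew^2=0\}$. It is an
integral canonical curve of arithmetic genus four. Its regular (Rosenlicht)
differentials are spanned by $d\tau$ and the three components of $n\,d\tau$. Let
$J_e$ be its generalized Jacobian \cite{R}, and put $\PP_e=(1-\iota)J_e$. This
is a commutative algebraic group with Lie algebra $\C^3$. The vector $u(n)$
represents the class of the divisor $n-\iota n$ in it. Thus $\Phi$ is a branch
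of an algebraic map $X_e\to\PP_e$.

Consider the condition
\begin{equation}\tag{$*$}
\text{$\C O$ is the Lie algebra of a connected algebraic subgroup
$G_e\subset\PP_e$ for generic $e$.}
\end{equation}
All generic $e$ are conjugate over the field of constants of the pair, so it
suffices to check $(*)$ for one of them. The subgroup is unique and is therefore
defined over the field generated by the constants and $e$. Hence it extends to
an algebraic family over a Zariski open set of values of $e$.

We use the converse of Abel's theorem, due to Lie, Darboux and Griffiths
\cite{G}, \cite[Chapter 4]{PP}. \emph{Suppose that finitely many smooth germs of
plane curves meet a line transversally at distinct points and carry nonzero
holomorphic $1$-forms. Suppose that the sum of these forms over the intersection
points with a variable nearby line vanishes. Then the germs lie on an algebraic
curve, and the forms are restrictions of a rational differential on it.} Its
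connection with translation surfaces goes back to Lie.

\stat{Lemma 2}{For generic $e$ there are no holomorphic local coordinates on
$X_e$ in which $\Phi=\Phi_1(\lambda_1)+\Phi_2(\lambda_2)$.}

\pf Suppose the contrary. Then
\begin{equation}\label{abel}
2\sum_{k=1}^3n_k\,d\tau(n_k)-\Phi_1'(\lambda_1)\,d\lambda_1
-\Phi_2'(\lambda_2)\,d\lambda_2=0 .
\end{equation}
By (\ref{times}), $\Phi$ is an immersion. So $\Phi_1',\Phi_2'$ form a basis of
$\langle A,B\rangle$. Near a general point, the projective line
$\ell=\mathbb P\langle A,B\rangle$ identifies $X_e$ with an open set of the dual
plane.

The point $[\Phi_j'(\lambda_j)]$ lies on $\ell$, so it is not constant. After a
shift of the base point it describes a smooth germ with coordinate $\lambda_j$.
This germ is transversal to a general $\ell$, because $\ell$ rotates about the
point when the other coordinate changes. The points $[n_k]$ describe three germs
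of $E_e$. After another shift, any two of the five points are either distinct or
identically equal. At least one $[n_k]$, say $[n_3]$, differs from both
$[\Phi_j']$.

Apply a general linear form $l$ to (\ref{abel}). Add the forms on equal germs,
and discard the germs on which the result is zero. By the converse of Abel's
theorem, $l(n)\,d\tau$ coincides near $n_3$ with a rational differential on
$E_e$. But $l(n)\,d\tau$ is odd and nonzero, and $\Gamma_e$ is irreducible. This
is a contradiction. \epf

\stat{Theorem 2}{Each of the conditions {\rm(a), (b), (c)} is equivalent to
$(*)$.}

\pf (a)$\Rightarrow$(b). Generic $e$ are dense, and (\ref{sep}) gives
$dt_j=\sum_k(\p\varphi_k/\p e_j)\,d\lambda_k$ on $X_e$.

(c)$\Rightarrow$(b). Take two transversal algebraic curves in the group, and
write a point locally as a sum of points of these curves.

(b)$\Rightarrow(*)$. Centre the coordinates at zero and put
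\[
\Psi=\Phi(\lambda_1,\lambda_2)-\Phi(\lambda_1,0)-\Phi(0,\lambda_2)+\Phi(0,0).
\]
This is a branch of an algebraic map to $\PP_e$. So the Zariski closure $V$ of
its image is irreducible, contains $0$, and has a nonempty open subset (in the
usual topology) inside the image. By (b) and (\ref{times}) we have
$l_1(\Psi)=l_2(\Psi)=0$. Hence the invariant $1$-forms $l_1,l_2$ vanish on the
smooth part of $V$.

The subgroup $G$ generated by $V$ is closed and connected, and it is the image
of some power of $V$ under the alternating sum. Invariant forms are additive, so
$l_1,l_2$ vanish on $G$. Thus $\operatorname{Lie}G\subset\C O$. By Lemma~2,
$G\neq0$.

$(*)\Rightarrow$(c). By (\ref{times}), the map $\Phi:X_e\to\PP_e/G_e$ has the
required properties.

$(*)\Rightarrow$(a). The ratio $\omega_1/\omega_2$ is not constant. So the map
$(m_1,m_2)\mapsto u(m_1)+u(m_2)$ from $\Gamma_e\times\Gamma_e$ to $\PP_e/G_e$ is
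dominant and generically finite. Therefore the equation
\begin{equation}\label{reduce}
u(m_1)+u(m_2)=u(n_1)+u(n_2)+u(n_3)\quad\text{in }\PP_e/G_e,\qquad e=(H,K),
\end{equation}
defines $m_1,m_2$ as algebraic functions on the phase space. In $\C^3$ its two
sides differ by a period and a multiple of $O$. There are countably many cycles,
so by Baire's theorem one cycle serves on an open set. Periods contribute
nothing to (\ref{Omu}), by (\ref{stokes}) for a closed path. Hence
$\varpi=\Omega(m_1)+\Omega(m_2)$.

For a point $(v_1,v_2,v_3)$ of the sphere put $\lambda=v_1+iv_2$ and
$\pi=iv_3/\lambda$, so that $\Omega=d\pi\wedge d\lambda$. The values of these
functions at $m_1,m_2$ satisfy (\ref{sep}). The separation relations are
$m_k\in\Gamma_{(H,K)}$. \epf

It remains to prove that $(*)$ is equivalent to (d).

\section{Construction of the subgroups}

\noindent{\bf Case 1).} This case means that $O$ is a multiple root. Then the
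closure of $\Gamma_e$ is singular at the point $(O:0)$, with maximal ideal
$\mathfrak m$. The curve is Gorenstein, so replacing the local ring by
$\operatorname{End}\mathfrak m$ gives a partial normalization of arithmetic
genus three. Its regular differentials correspond to the planes through $(O:0)$,
that is, they are spanned by $\omega_1,\omega_2,d\tau$. The kernel of the map
between the two Jacobians has Lie algebra $\C O$, and $(*)$ holds.

\medskip\noindent{\bf Case 2).} Let $\sigma$ be the reflection $v_3\to-v_3$. It
acts on the conic by $s\to-s$. If $T(s)$ is even, then
\begin{equation}\label{Cplus}
C=C^++e_3v_3Q,\qquad C^+\circ\sigma=C^+ ,
\end{equation}
with a constant $e_3$. By (\ref{W}), the odd part of $W_1$ is $e_3a_1a_2$. So
case 2) means that $h=2$ and $C\circ\sigma=C$. Then $\sigma$ preserves
$\Gamma_e$ and changes the sign of $d\tau$. The induced automorphism $\sigma_*$
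of $\PP_e$ has differential $-\sigma$. The image of $1+\sigma_*$ has Lie algebra
$\C O$, and $(*)$ holds.

\medskip
\emph{From now on $O$ is not a multiple root.} Then $E_e$ is smooth, and the
double cover has the local form $w^2=s^m$ over a root of multiplicity $m$. An
\emph{odd cycle} is an anti-invariant rational homology class of the cover with
the points over the branch locus removed. Over a root $r$ of even multiplicity
there are two branches. Let $\beta_r$ be the difference of the small loops on
them.

We recall the structure of the odd part $\PP$ of the generalized Jacobian of an
integral double cover of a smooth curve \cite{R}. It is an extension of an
abelian variety, isogenous to the Prym variety of the normalization, by the
product of a torus and a vector group. The space $H_1(\PP,\Q)$ is the space of
odd cycles; in particular, an odd cycle is determined by its periods. The cycles
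$\beta_r$ form a basis of the rational homology of the torus. The Lie algebra of
the vector group is the annihilator of the odd regular differentials with at
most simple poles on the normalization.

A connected one-dimensional algebraic group is $\C$, $\C^*$ or an elliptic
curve.

\stat{Proposition 2}{Condition $(*)$ holds with $G_e\simeq\C$ exactly in case
{\rm3)}, and with $G_e\simeq\C^*$ exactly in case {\rm4)}.}

\pf The form $l(n)\,d\tau=l(v)\,d\tau/\sqrt{Q(v)}$ has at most simple poles over
a root of multiplicity $m$ if and only if $l$ vanishes there on $E_e$ to order
at least $\lfloor(m-1)/2\rfloor$. So the Lie algebra of the vector group is
spanned by the roots with $m\ge3$ and the tangents to the conic at the roots
with $m\ge5$. Every line in it is algebraic. It contains $O$ exactly when $O$
lies on the chord through two triple roots or on such a tangent. Then $O$ is off
the conic, and the lines through $O$ are $s^2=\rm const$. This is case 3).

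The one-dimensional subtori are tangent to the nontrivial integer combinations
of the vectors $\oint_{\beta_r}n\,d\tau$. To compute these vectors, fix $y$ and
use the coordinates $x,q$ given by
\begin{equation}\label{chart}
v=A+qB/D^2,\qquad Q(v)=q,\qquad n=v/\sqrt q .
\end{equation}
By (\ref{AB}) we have $\Omega=\frac12\kappa_1q^{-3/2}dx\wedge dq=dY\wedge dx$,
where $Y=\kappa_1/\sqrt q$. The equation of $\Gamma_e$ is
\[
T(a)+q\,\big(W_1+L_e(A)\big)+O(q^2)=0 .
\]
Neither $Y\,dx$ nor the form in (\ref{rho}) changes when we rescale $A$ or
change the parameter $x$. So near a root $r$ we may take $A=N(s,1)$, or
$N(1,1/s)$ if $r=\infty$. The value $\Delta_r(e)$ of $W_1+L_e(A)$ at $r$ is a
nonconstant affine function of $e$, since $r\ne O$. Solving for $q$, we see that
$Y\,dx$ is the form in (\ref{rho}) multiplied by $1+O(T)$. So its residue is
$\rho_r$.

By (\ref{om}), a subtorus with Lie algebra $\C O$ exists if and only if some
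nontrivial integer combination of the $\rho_r$ is constant. Each $\rho_r$ is
$\sqrt{\Delta_r}$ times a rational function of $e$. There is an automorphism
over $\C(e)$ that changes the signs of all $\sqrt{\Delta_r}$. Hence the constant
is zero, which is case 4). \epf

\section{Case of an elliptic subgroup}

The next statement completes the proof of Theorem 1.

\stat{Proposition 3}{If $O$ is not a multiple root and $(*)$ holds with an
elliptic curve $G_e$, then we are in case {\rm2)}.}

\pf The space $\mathcal K=H_1(G_e,\Q)$ is a two-dimensional space of odd cycles
on which the periods of $\omega_1,\omega_2$ vanish identically in $e$. An
elliptic curve has finite intersection with an affine subgroup. So $\mathcal K$
embeds in the homology of the compact normalization of $\Gamma_e$.

\medskip\noindent{\bf 1.} \emph{All multiplicities are at most four.}
The Euler characteristic shows that the dimension of the space of odd cycles is
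the number of distinct roots. This excludes multiplicity six. If there is a root
of multiplicity five, then $\mathcal K$ contains all odd cycles, and
$\omega_1,\omega_2$ are exact. Take a nonzero $l\in\langle l_1,l_2\rangle$
vanishing at this root. The form $l(n)\,d\tau$ has at most one pole, of order at
most two. Its primitive is a nonconstant function of degree at most one. This is
impossible on a curve covering the elliptic curve $E_e$.

\medskip\noindent{\bf 2.} \emph{The limit of large $e$.}
Write $L_e=L/\varepsilon$, with $L$ near a general element of
$\langle l_1,l_2\rangle$. The cubic $\varepsilon C+LQ=0$ tends to the union of
the conic and the line $L=0$, which meet transversally at two points. Let
$\mathcal U$ be the conic with small discs about these points removed. For small
$\varepsilon$ the cubic is the union of a part close to $\mathcal U$ and an
annulus close to the line. Its double cover can be written as $\zeta^2=-CL$.
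Over $\mathcal U$ it tends to
\[
\Gamma^0:\quad\zeta^2=-T(s)L(s),\qquad L(s)=L(N(s,1)).
\]

Thus an odd cycle $c^0$ of $\Gamma^0$ over $\mathcal U$ defines an odd cycle $c$
of $\Gamma_e$. Along it we use (\ref{chart}) with $A=N(s,1)$. There
$q=-\varepsilon(T/L)(1+O(\varepsilon))$ is holomorphic in $\varepsilon$. By
(\ref{om}), the normalized periods $\varepsilon^{-1/2}\oint_c\omega_j$ are
holomorphic in $(\varepsilon,L)$. At $\varepsilon=0$ they equal
$\oint_{c^0}l_j(s)\,ds/\zeta$, up to a common nonzero constant.

The cokernel of $c^0\mapsto c$ embeds in the odd first homology of the cover of
the annulus relative to its boundary. This cover is nontrivial, so by the Euler
characteristic the dimension of that group is the number of roots in the
annulus. The number is one if $O$ is a root, and zero otherwise. Since
$\dim\mathcal K=2$, some nonzero $c\in\mathcal K$ comes from a cycle $c^0$.

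Write $L(s)$ as a multiple of $s^h-t$. In the limit we obtain
\begin{equation}\label{null}
\oint_{c^0}\sqrt{\frac{s^h-t}{T(s)}}\;ds=0\quad\text{identically in }t .
\end{equation}
We call odd cycles with this property \emph{null}. They remain null under
continuation in $t$.

\medskip\noindent{\bf 3.} \emph{The cycle $c^0$ is nonzero on the compact
normalization $\tilde\Gamma^0$.}
Otherwise $c^0=\sum k_r\beta_r+k\beta_\infty$. The last term occurs only if $O$
is a simple root of $T$, and hence a double zero of $TL$. The $\beta_r$ vanish
on the normalization of $\Gamma_e$, so $k\ne0$. Thus $h=1$ and $\deg T(s)=5$.

The integrand in (\ref{null}) is $O(s^{-2})$, so $\beta_\infty$ is null. The
integral over $\beta_r$ is a Laurent polynomial in $\sqrt{r-t}$ with only odd
powers, and its most singular term is nonzero. These functions are linearly
independent, so all $k_r=0$. Therefore the periods of $\omega_1,\omega_2$ over
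the cycle defined by $\beta_\infty$ vanish for all small $\varepsilon$.

Take $B=N(1,0)$ in (\ref{chart}). Then $v$ is an affine function of $s$ and
$\eta=s^2-q$, and $L(v)=L(s)$. As $\deg T=5$, the cubic $C$ contains $s\eta^2$
but not $\eta^3$. So $C(v)=T+qT_1+O(q^2)$ with $\deg T_1=3$. On a large circle
\[
Y=\sqrt{-1/q}=\varepsilon^{-1/2}\sqrt{L/T}
+\varepsilon^{1/2}\frac{T_1}{2\sqrt{LT}}+O(\varepsilon^{3/2}).
\]
The derivative of the second coefficient with respect to the constant term of
$L$ is $-\frac14T_1L^{-3/2}T^{-1/2}$. It has a nonzero residue at infinity. By
(\ref{om}) this is a contradiction.

\medskip\noindent{\bf 4.} \emph{We have $h=2$, and $T(s)$ is even.}
By Deligne's theorem \cite[4.1.1]{D}, the monodromy invariant cohomology of a
fibre of a smooth projective family comes from any smooth compactification of
its total space. The surface $\zeta^2=-T(s)(s^h-t)$ is rational. So
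$H_1(\tilde\Gamma^0,\Q)$ has no nonzero invariant class.

Hence there is a finite $t_0$ with the following property. After continuation of
$c^0$ to a neighbourhood of $t_0$, its variation $c'$ along a small loop about
$t_0$ is nonzero on $\tilde\Gamma^0$. The cycle $c'$ is null, and it lies over
small discs about the solutions of $s^h=t_0$. There are three possibilities.

(i) \emph{The solutions are simple.} Consider the odd homology over the disc
about a solution $r$. It is zero if $r$ is not a root. It is spanned by
$\beta_r$ if $r$ is a root of even multiplicity, and by the odd lift $\delta_r$
of the boundary circle if the multiplicity is odd. When $t$ goes around $t_0$,
the integral (\ref{null}) over $\beta_r$ changes sign, and that over $\delta_r$
does not. So the part $\sum k_r\delta_r$ of $c'$ is null, and it is nonzero.

Put $\xi=s^h$. By step 1, near a root of odd multiplicity
\[
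\frac{ds}{\sqrt T}=g_r(\xi)\,d\xi,\qquad
g_r=\sum_{j\ge0}g_{rj}(\xi-t_0)^{j-3/2}.
\]
Up to a fixed constant, the integral over $\delta_r$ is
$\sum_j\binom{1/2}{j}g_{rj}(t_0-t)^j$. None of the binomial coefficients
vanishes, so $\sum k_rg_r=0$. This sum must have two nonzero terms. Hence $h=2$
and
\[
T(-s)/T(s)=g_r^2/g_{-r}^2=(k_{-r}/k_r)^2 .
\]
A constant value of $T(-s)/T(s)$ is $\pm1$. Since the $k_{\pm r}$ are rational,
$T$ is even.

(ii) \emph{$h=2$, $t_0=0$, and $s=0$ has multiplicity $m=0,2$ or $4$.} The odd
homology over the disc is spanned by the odd lift $\delta$ of the boundary and,
if $m>0$, by $\beta_0$. As in (i), $\delta$ is null:
\[
\sum_{j\ge0}\binom{1/2}{j}(-t)^j\Res_{s=0}s^{1-2j}\,T^{-1/2}\,ds=0 .
\]
So the coefficients of $s^{-2},s^0,s^2,\dots$ in $T^{-1/2}$ vanish. As $m\le4$,
the function $T^{-1/2}$ is odd and $T$ is even.

(iii) \emph{$h=2$, $t_0=0$, and $m=1$ or $3$.} The odd homology over the disc is
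spanned by the loops about the segments $[0,\sqrt t\,]$ and $[0,-\sqrt t\,]$.
The leading terms of their integrals are $\alpha t^{1-m/4}$ and
$\pm i\alpha t^{1-m/4}$. Here $\alpha$ is a nonzero multiple of the value
$\mathrm B(\frac12-\frac m4,\frac32)\ne0$ of the beta function. No nontrivial
rational combination is null, so this possibility does not occur.

\medskip\noindent{\bf 5.} \emph{In} (\ref{Cplus}) \emph{we have $e_3=0$.}
The regular differentials of $\Gamma^0$ are spanned by $ds/\zeta$,
$s\,ds/\zeta$, $s^2ds/\zeta$. The first and the third have zero period over
$c^0$. The second is invariant under $\sigma:(s,\zeta)\to(-s,\zeta)$. Since an
odd cycle is determined by its periods, we get
\[
\sigma c^0=c^0,\qquad \oint_{c^0}s\,ds/\zeta\ne0 .
\]
Consider the larger family $\varepsilon C^++(L+\nu v_3)Q=0$. Let
$I(\varepsilon,\nu)$ be the normalized period of $L(n)\,d\tau$ over the cycle
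defined by $c^0$. As in step 2, it is holomorphic near $(0,0)$. The reflection
$\sigma$ changes the signs of $\nu$ and $d\tau$ and preserves $c^0$, so $I$ is
odd in $\nu$. Up to a nonzero constant,
\[
I(0,\nu)=\oint_{c^0}\frac{L\,ds}{\sqrt{-T\,(L+\nu s)}},\qquad
\p_\nu I(0,0)=-\frac12\oint_{c^0}\frac{s\,ds}{\zeta}\ne0 .
\]
Hence near $(0,0)$ the function $I$ vanishes only for $\nu=0$. Our curves have
$\nu=\varepsilon e_3$ and $I=0$. Therefore $e_3=0$. \epf

\section{Examples}

\subsection{Class 1}

In the general case of Class 1, $S_1=S_2=S$ is a quintic with distinct roots
$\mu_i$, and $Z=\sum\nu_i\sqrt{(x-\mu_i)(y-\mu_i)}$. By \cite[\S\S2, 4.1]{MS},
the three points $(\xi_k,Y_k)$ are algebraic functions on the phase space and
lie on the curve of genus two
\begin{equation}\label{g2}
w^2=R(\xi),\qquad w=S(\xi)Y,\qquad R=S(\xi)\,\big(H\xi-K-f(\xi)\big),
\end{equation}
where $Sf$ is a fixed polynomial of degree at most six. Moreover, there is a
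function $\chi(x,y,\xi)$ with $p_1=\sum\chi_x(\xi_k)$, $p_2=\sum\chi_y(\xi_k)$
and $Y_k=\chi_\xi(\xi_k)$. Hence $\varpi=\sum_{k=1}^3d\xi_k\wedge dY_k$.

Here Abel's reduction of divisors is enough. Tsiganov \cite{Ts2} used such
reductions for the Clebsch system.

\stat{Theorem 3}{Let $c(\xi)$ be the cubic polynomial with
$c(\xi_k)=S(\xi_k)Y_k$, $k=1,2,3$, and $c(\mu_1)=\sqrt{R(\mu_1)}$. Let
$\xi_4,\xi_5$ be the two remaining roots of $F=c^2-R$, and put
$Y_k=c(\xi_k)/S(\xi_k)$ for $k=4,5$. Then these two points lie on
{\rm(\ref{g2})} and $\varpi=dY_4\wedge d\xi_4+dY_5\wedge d\xi_5$. So the pair is
algebraically separable.}

\pf The forms $dt_1,dt_2$ are the sums of two holomorphic differentials of
(\ref{g2}) over the first three points. So the divisor class of these points is
general, and the residual points are a general pair. Thus $F$ has six simple
roots.

Let $\delta$ denote the differential on the phase space at fixed $\xi$. Then
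$d\xi_k=-(\delta F/F')(\xi_k)$ and $\delta F=2c\,\delta c-S\,(\xi\,dH-dK)$.
Therefore
\[
d\xi_k\wedge dY_k=\Res_{\xi=\xi_k}\frac{(\xi\,dH-dK)\wedge\delta c}{F},
\qquad k=1,\dots,5 .
\]
The residue at $\mu_1$ is zero, because $R(\mu_1)$ is a constant. There is no
residue at infinity, because the numerator has degree at most four. Hence
$\sum_{k=1}^5d\xi_k\wedge dY_k=0$. \epf

\subsection{Classes 2 and 3}

{\bf 1.} \emph{A pair with $Z=x+y$ and a polynomial $S\ne0$ of degree at most
six is algebraically separable if and only if $\deg S\le4$.} Indeed, case 4)
cannot occur in type III. The functions $\Delta_r$ are pairwise nonproportional.
Each $\rho_r$ is nonzero, as its leading term for large $e$ is the integral over
$\beta_r$ from step 3 of \S5. The family $\deg S\le4$ is the one that contains
the Clebsch and Schottky--Manakov tops \cite{MS05}. The general model of
\cite{Y,MS05}, with its curve of genus four, is not separable.

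\medskip\noindent{\bf 2.} A pair of type I or II whose sextic has six distinct
roots is separable only in the symmetric case 2).

\medskip\noindent{\bf 3.} Case 4) gives countably many separable families. In
type I or II let $T=(s^2-1)^2g(s)$, where $g$ is quadratic and $g(\pm1)\ne0$.
The functions $\Delta_1$ and $\Delta_{-1}$ differ by a constant. Adding a
suitable multiple of $v_3Q$ to $C$ makes them equal. Then
$\rho_1^2/\rho_{-1}^2=g(-1)/g(1)$. The pair is separable whenever this ratio is
the square of a rational number.

\section{Appendix. Two-centre problem with a Dirac monopole}

The second family of Veselov and Ye \cite[Theorem 1]{VY2} has a magnetic field
of constant density $\beta\ne0$. In the covariant momenta $P_1,P_2$ it reads
\[
H=\frac{S(x)P_1^2-S(y)P_2^2}{x-y}+\frac{\mu}{\sqrt x+\sqrt y},\qquad
S(x)=c_3x^3+c_2x^2+c_1x+c_0x^{3/2},
\]
\[
K=\frac{yS(x)P_1^2-xS(y)P_2^2}{x-y}+\phi_1P_1+\phi_2P_2
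-\frac{\mu\sqrt{xy}}{\sqrt x+\sqrt y}-k\beta(\sqrt x+\sqrt y)^2,
\]
\[
\phi_1=\frac{k\sqrt{-S(x)S(y)}}{\sqrt{xy}-y},\qquad
\phi_2=\frac{k\sqrt{-S(x)S(y)}}{\sqrt{xy}-x},\qquad k=-\frac{4\beta}{c_3}.
\]
In their systems on the sphere the quartic $c_3s^4+c_2s^2+c_0s+c_1$ has four
distinct roots. The two-centre problem \cite{VY1} is the case $c_0=0$,
$\mu\ne0$.

\stat{Theorem 4}{If the quartic has four distinct roots, this pair is
algebraically separable if and only if $c_0=\mu=0$.}

\pf The momenta of the canonical form (\ref{U}) are $p_1=P_1-\phi_1/(2S(x))$ and
$p_2=P_2-\phi_2/(2S(y))$. This change is algebraic. From $U_1=xH-K$ and
$U_2=yH-K$ we find
\[
Z=2ik\Big(\sqrt{xy}+\frac{x+y}2\Big),\qquad
W_1=\mu\sqrt x+k\beta(\sqrt x+\sqrt y)^2
-\frac{\phi_1^2}{4S(x)}-\frac{\phi_2^2}{2S(y)} .
\]
So the pair is of type II, and $T(s)$ is a nonzero multiple of the quartic. Its
only multiple root is the double root $s=\infty$, for which $\rho_\infty^2$ is a
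nonzero multiple of $\Delta_\infty$. This excludes cases 1), 3) and 4) of
Theorem~1. The sextic is even only if $c_0=0$, and then the odd part of $W_1$ is
$\mu\sqrt x$. So case 2) holds exactly when $c_0=\mu=0$. \epf

Hence the algebraic separation known for the Clebsch system has no counterpart
for the two-centre problem with a nonzero monopole charge. By Theorem~1(b), its
pair of flows cannot even be brought to two-point Abel equations by a
noncanonical algebraic change of variables.

\end{document}
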